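\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,parskip}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Sf}{\mathbf{S5}}
\newcommand{\D}{\Diamond}
\newcommand{\da}{\langle a\rangle}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\nx}{\mathsf{next}}

\title{Finite axiomatization of products with $\mathbf{GL}$ and $\mathbf{Grz}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a unimodal logic given by finitely many pseudo-transitive and closed axioms. If $\M$ contains $\Box p\to\Box^lp$ for some $l\ge2$ and is not locally tabular, then $\GL\times\M$ and $\Grz\times\M$ are $\Pi^1_1$-hard. In every other case $\GL\times\M$ is product matching, and $\Grz\times\M$ is obtained from $[\Grz,\M]$ by adding one formula that does not depend on $\M$. The positive part extends to all locally tabular Horn axiomatizable logics and to fusions. This generalizes the theorem of Bezhanishvili and Khan for $\M=\Sf$. We also answer their question about the one-variable fragment of $\mathbf{QGrzB}$.
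\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The product $\LL\times\M$ of two modal logics is specified by a class of frames, and finding axioms for it is a basic problem of many-dimensional modal logic (see \cite{GKWZ03}). The natural candidate is the commutator $[\LL,\M]$, which adds commutativity and confluence to the axioms of the factors. When this candidate succeeds, the product is called \emph{product matching}. Gabbay and Shehtman \cite{GS98} showed that it succeeds whenever both factors are Horn axiomatizable. Their principal examples are the \emph{PTC-logics}, which in the unimodal case are axiomatized by closed formulae and formulae $\D^k\Box p\to\Box^lp$. All fifteen logics of the modal cube are of this kind.

This theorem does not apply to the G\"odel--L\"ob logic $\GL$ or the Grzegorczyk logic $\Grz$. Answering a question from \cite{GS98}, Bezhanishvili and Khan \cite[Thm.~5.5]{BK25} proved that $\GL\times\Sf$ is product matching, and that $\Grz\times\Sf$ is axiomatized over $[\Grz,\Sf]$ by the G\"odel translation of the monadic Casari formula. Other recent work treats products of Horn logics with $\Sf$ \cite{SS26} and expanding products with $\GL$ \cite{CFJS26}. On the negative side, the products of $\GL$ and $\Grz$ with $\mathbf{K4}$ and $\mathbf{S4}$ are undecidable \cite{GKWZ05}. We know of no earlier axiomatization of $\GL\times\K$ or $\Grz\times\K$.

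We replace $\Sf$ by an arbitrary \emph{tame} logic $\M$, possibly polymodal. We prove that $\GL\times\M$ is product matching, and that $\Grz\times\M$ is axiomatized over $[\Grz,\M]$ by one formula for each modality of $\M$. All locally tabular Horn axiomatizable logics are tame, and tameness is preserved by fusions. A unimodal PTC-logic is tame unless it contains $\Box p\to\Box^lp$ for some $l\ge2$ without being locally tabular, and in that case both products are $\Pi^1_1$-hard. So for a finitely axiomatized PTC-logic $\M$, either the simple axiomatizations above are complete, or no recursive axiomatization exists. In the modal cube, the second alternative holds exactly for $\mathbf{K4}$, $\mathbf{D4}$, and $\mathbf{S4}$.

We also obtain two further results for $\Sf$. The logics $\GL\times\Sf$ and $\Grz\times\Sf$ are determined by finite \emph{product} frames, which strengthens the finite model property (fmp) proved in \cite{BK25}. Moreover, $[\Grz,\Sf]$ axiomatizes the one-variable fragment of the predicate logic $\mathbf{QGrzB}$, which was left open at the end of \cite{BK25}.

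Our proof shares with \cite{BK25} the plan of bounding the depth of a countermodel by selecting maximal points, a technique that goes back to Fine \cite{Fin85} and Esakia \cite{Esa19}. As in \cite{CFJS26}, we maximize a formula that describes a whole vertical component. We also use the Horn closure of \cite{GS98} and a variant of the runs of \cite[Chs.~5, 6]{GKWZ03}. Without an equivalence relation in the second factor, the selection has to be made along paths. For $\Grz$ the key point is that, in the presence of our axiom, left commutativity survives the removal of the loops at maximal points.

Section~\ref{sec2} contains the background, and Section~\ref{sec3} introduces tame logics. In Section~\ref{sec4} we extract product models from canonical models. Section~\ref{sec5} gives the lower bound. The main theorem and its consequences are in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

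In this section we fix notation and recall Horn closure. All logics are normal and consistent. For general background see \cite{CZ97,GKWZ03}.

Throughout, $\LL$ is $\GL$ or $\Grz$, written with the \emph{horizontal} modalities $\D,\Box$. Over $\mathbf{K4}$ and $\mathbf{S4}$, respectively, these logics are axiomatized by
\[
\D p\to\D(p\wedge\neg\D p)\qquad\text{and}\qquad p\to\D(p\wedge\Box(\D p\to p)).
\]
Their frames are the strict orders and the posets, respectively, with no infinite strictly ascending chain. The logic $\M$ is written with the \emph{vertical} modalities $\da,[a]$, where $a$ ranges over a finite set $A$. Its frames have relations $S_a$. We write $S[x]$ for the set of $S$-successors of $x$, and we often denote a frame by its underlying set.

\begin{defn}\cite[Sec.~5.1]{GKWZ03}
The \emph{product} of $(W,R)$ and $(U,(S_a)_{a\in A})$ is the frame on $W\times U$ in which $R$ changes only the first coordinate and each $S_a$ only the second. The logic $\LL\times\M$ consists of the formulae valid in all products of an $\LL$-frame and an $\M$-frame. The \emph{commutator} $[\LL,\M]$ extends the fusion of $\LL$ and $\M$ by
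\[
\da\D p\to\D\da p,\qquad \D\da p\to\da\D p,\qquad \D[a]p\to[a]\D p\qquad(a\in A).
\]
\end{defn}

These Sahlqvist formulae are valid in products. They correspond to the following conditions, which therefore hold in the canonical frame of every extension of $[\LL,\M]$.
\begin{enumerate}
\item[(LC)] If $x\,S_a\,y\,R\,z$, then $x\,R\,x'\,S_a\,z$ for some $x'$.
\item[(RC)] If $x\,R\,x'\,S_a\,z$, then $x\,S_a\,y\,R\,z$ for some $y$.
\item[(CR)] If $x\,R\,x'$ and $x\,S_a\,y$, then $y\,R\,z$ and $x'\,S_a\,z$ for some $z$.
\end{enumerate}

\begin{defn}\cite[p.~228]{GKWZ03}
A Kripke complete logic $\M$ is \emph{Horn axiomatizable} if it has an axiomatization in which each axiom is closed (variable-free) or corresponds to a sentence $\forall x\forall y\forall\vec z\,(\Psi\to S_a(x,y))$, with $\Psi$ built from atomic formulae by $\wedge$ and $\vee$.
\end{defn}

We always fix such an axiomatization and speak of the \emph{Horn sentences} of $\M$. The $\M$-frames form an elementary class, so $\M$ is canonical by Fine's theorem \cite{Fin75}. Hence the vertical reduct of the canonical frame of any extension of $[\LL,\M]$ is an $\M$-frame. The \emph{closure} $U^{\M}$ of a frame $U$ is obtained by enlarging its relations to the least ones that satisfy the Horn sentences of $\M$. The next lemma is standard.

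\begin{lem}\label{closure}
Let $f\colon U\to V$ be a homomorphism, that is, a map preserving each $S_a$.
\begin{enumerate}
\item $f$ is a homomorphism $U^{\M}\to V^{\M}$.
\item If $V$ is an $\M$-frame and $f$ is a p-morphism, then $U^{\M}$ is an $\M$-frame.
\item Closure commutes with disjoint unions.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The preimages of the relations of $V^{\M}$ contain the relations of $U$ and satisfy the Horn sentences.

(2) By (1), $f$ is a p-morphism $U^{\M}\to V$. So $u$ and $f(u)$ satisfy the same closed formulae.

(3) The Horn sentences are modally definable, so they hold in the disjoint union of the closures. The other inclusion follows from (1).
\end{proof}

\begin{defn}\cite{GS98}
Let $A=\{a\}$ and $S=S_a$. A \emph{PTC-logic} is a logic axiomatized by closed formulae and \emph{pseudo-transitive} formulae $\da^k[a]p\to[a]^lp$, where $k,l\ge0$.
\end{defn}

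The last formula is Sahlqvist and corresponds to the Horn sentence
\[
C(k,l):\qquad x\,S^k\,y\ \text{ and }\ x\,S^l\,z\ \implies\ y\,S\,z.
\]
Thus PTC-logics are Horn axiomatizable. The conditions $C(0,0)$, $C(1,0)$, and $C(0,2)$ are reflexivity, symmetry, and transitivity, while $C(0,1)$ is trivial.

\section{Tame logics}\label{sec3}

In this section we isolate the property of $\M$ that our construction needs, and we verify it for a large class of logics.

A \emph{tree} is a frame with a root from which each point $u$ is reached by exactly one path. The indices along this path form the \emph{word} of $u$, an element of $A^*$. Let $P\subseteq A^*$ be nonempty and closed under prefixes. For a tree $U$, let $U|P$ be the subtree of points whose words are in $P$. A \emph{$P$-formula} is a vertical formula such that, along every branch of its syntax tree, the indices of the modalities form a word in $P$ when read from the outside in.

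\begin{defn}\label{tame}
A Horn axiomatizable logic $\M$ is \emph{tame} if for each $d<\omega$ there is a nonempty prefix-closed $P\subseteq A^*$ such that:
\begin{enumerate}
\item[(T1)] for every tree $U$, each path of length at most $d$ from the root in $U^{\M}$ is a path in $(U|P)^{\M}$;
\item[(T2)] over any finite set of variables, there are only finitely many $P$-formulae up to equivalence in $\M$.
\end{enumerate}
\end{defn}

Note that (T2) is automatic when $P$ is finite.

\begin{prop}\label{fusion}
\begin{enumerate}
\item[]
\item Every locally tabular Horn axiomatizable logic is tame.
\item The fusion of finitely many tame logics is tame.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $P=A^*$.

(2) Let $\M$ be the fusion of tame logics $\M_i$ with disjoint index sets $A_i$. Fusions preserve Kripke completeness (see \cite[Ch.~4]{GKWZ03}), so $\M$ is Horn axiomatizable. Given $d$, choose $P_i$ for $\M_i$ and $d$. Every word splits into maximal \emph{blocks}, each over a single $A_i$. Let $P^{(n)}$ consist of the words with at most $n$ blocks, each belonging to the corresponding $P_i$. Put $P=P^{(d)}$.

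A $P^{(n+1)}$-formula is a Boolean combination of formulae obtained from $P_i$-formulae by substituting $P^{(n)}$-formulae for variables. So (T2) follows by induction on $n$.

For (T1), observe that the $A_i$-reduct of a tree $U$ is a disjoint union of trees, which we call $i$-components. By Lemma~\ref{closure}(3), the $A_i$-relations of $U^{\M}$ are obtained by closing each $i$-component separately. Suppose a path of length $j\le d$ leads from the root to $u$ in $U^{\M}$. We show by induction on $j$ that:
\begin{itemize}
\item the path lies in $(U|P)^{\M}$;
\item the word of $u$ has at most $j$ blocks;
\item for each block, its last point is reachable from its first in at most $j$ steps in the closure of the corresponding component.
\end{itemize}
The last item and (T1) for $\M_i$ imply that each block over $A_i$ belongs to $P_i$.

The case $j=0$ is trivial. Let $j<d$, and extend the path by $u\,S_a\,v$ with $a\in A_i$. Then $u$ and $v$ lie in one $i$-component $C$, with root $r$. The word of $r$ consists of initial blocks of the word of $u$, and the word of $v$ adds at most one block to it. By the induction hypothesis, $u$ is reachable from $r$ in $C^{\M_i}$ in at most $j$ steps. This gives the last two items for $v$. By (T1) for $\M_i$, the new edge belongs to $(C|P_i)^{\M_i}$. Since $C|P_i\subseteq U|P$, it belongs to $(U|P)^{\M}$.
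\end{proof}

We turn to PTC-logics. The cases that arise match the known division of unimodal Horn conditions into four types (see \cite{MO12,Gag}). We prove what we need directly.

\begin{lem}\label{levels}
Let a frame satisfy $C(k,l)$, where $k\ge1$ and $s:=k+l-1\ge1$. If $n\ge s$ and $x\in S^n[r]$, then $S[x]=S^{n+1}[r]$.
\end{lem}

\begin{proof}
We must show that $r\,S^n\,x$ and $r\,S^{n+1}\,z$ imply $x\,S\,z$. For $n=s$, choose $x',z'$ with $r\,S^l\,x'\,S^{k-1}\,x$ and $r\,S^k\,z'\,S^l\,z$. Applying $C(k,l)$ at $r$ gives $z'\,S\,x'$. Then $z'\,S^k\,x$ and $z'\,S^l\,z$, so $x\,S\,z$. Since $r$ was arbitrary, the frame satisfies $C(s,s+1)$.

For the step from $n$ to $n+1$, let $r\,S^{n+1-s}\,y\,S^{s-1}\,x'\,S\,x$ and $r\,S^{n+1}\,z'\,S\,z$. The induction hypothesis gives $x'\,S\,z'$. So $y\,S^s\,x$ and $y\,S^{s+1}\,z$, and $C(s,s+1)$ yields $x\,S\,z$.
\end{proof}

\begin{lem}\label{loctab}
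Let $\M$ be a PTC-logic whose frames satisfy $C(k,l)$ and $C(k',l')$, where $k\ge1$, $k+l\ge2$, and $l'\ne k'+1$. Then $\M$ is locally tabular.
\end{lem}

\begin{proof}
Take an $\M$-frame with root $r$. Put $Y_n=S^n[r]$, $s=k+l-1$, and $m=\max(k',l')$. Suppose there is a path $r=x_0\,S\cdots S\,x_{s+m}$. Applying $C(k',l')$ at $x_s$ gives $x_{s+l'}\in Y_{s+l'}\cap Y_{s+k'+1}$. By Lemma~\ref{levels}, $Y_{s+l'+1}=Y_{s+k'+2}$, and the two indices differ. If there is no such path, then $Y_n=\varnothing$ for $n\ge s+m$. In both cases there are at most $j:=s+m+3$ distinct sets $Y_n$.

The set $H=\bigcup_{n\ge s}Y_n$ is closed under $S$. By Lemma~\ref{levels}, its points have at most $j$ distinct successor sets. So under a valuation of $t$ variables, $H$ meets at most $N_0=j2^t$ bisimilarity classes. By induction on $i$, the points $x$ with $S^i[x]\subseteq H$ meet at most $N_i$ classes, where $N_{i+1}=2^{t+N_i}$. Every point satisfies $S^s[x]\subseteq H$, so the model is bisimilar to one with at most $N_s$ points. Hence only finitely many theories in $t$ variables occur in models on $\M$-frames. Since $\M$ is Kripke complete, it is locally tabular.
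\end{proof}

\begin{defn}
A PTC-logic is \emph{wild} if it contains $[a]p\to[a]^lp$ for some $l\ge2$ and is not locally tabular.
\end{defn}

\begin{thm}\label{ptc}
Let $\M$ be a PTC-logic.
\begin{enumerate}
\item If $\M$ is not wild, then it is tame.
\item If $\M$ is wild, then all its Horn sentences have the form $C(0,l)$, and $[a]^n\bot\notin\M$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{fusion}(1) we may assume that $\M$ is not locally tabular. Then $C(0,l)$ with $l\ge2$ is not among its Horn sentences. Let $P$ consist of the words of length at most $d$. We check (T1).

If only $C(0,0)$, $C(0,1)$, and $C(1,0)$ occur, then closure adds at most loops and reversed edges, and (T1) is clear. Otherwise some $C(k,l)$ with $k\ge1$ and $k+l\ge2$ occurs. By Lemma~\ref{loctab}, all Horn sentences of $\M$ then have the form $C(k,k+1)$. So each edge in the closure of a tree goes from some level $n$ to level $n+1$. An application of $C(k,k+1)$ that produces an edge ending at level at most $d$ uses only such edges. This gives (T1).

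(2) The $\M$-frames satisfy $C(0,l')$ for some $l'\ge2$. By Lemma~\ref{loctab}, they cannot all satisfy $C(k,l)$ with $k\ge1$ and $k+l\ge2$. Nor can they all satisfy $C(1,0)$, since this and $C(0,l')$ imply $C(1,l'-1)$. Finally, a logic containing $[a]^n\bot$ is locally tabular, because in it every formula is equivalent to one of modal depth at most $n$.
\end{proof}

\section{Selection for $[\GL,\M]$ and $[\Grz,\M]^+$}\label{sec4}

In this section we construct product models of finite horizontal depth. We begin with the additional axiom for $\Grz$.

\begin{defn}
Let $[\Grz,\M]^+$ be the extension of $[\Grz,\M]$ by the formulae
\[
\kappa_a=\ p\to\D\Big(p\wedge\big(\da(\neg q\wedge\D q)\to\D(\neg p\wedge\da q)\big)\Big)\qquad(a\in A).
\]
\end{defn}

\begin{lem}\label{sound}
$[\Grz,\M]^+\subseteq\Grz\times\M$.
\end{lem}

\begin{proof}
Let $(w,u)\models p$. Choose $w'\ge w$ maximal such that $(w',u)\models p$. If $u\,S_a\,v$ and $(w',v)\models\neg q\wedge\D q$, then $(w'',v)\models q$ for some $w''>w'$. Thus $(w'',u)\models\neg p\wedge\da q$.
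\end{proof}

\begin{rmk}
If $\M$ is Horn axiomatizable and some $\M$-frame $U$ has an edge $u\,S_a\,v$, then $\kappa_a\notin[\Grz,\M]$. Indeed, on $U\times\{0,1\}$ let the vertical relations ignore the second coordinate, and let $R$ be the reflexive closure of $\{((x,0),(x,1))\mid x\in U\}$. This is a $[\Grz,\M]$-frame. It refutes $\kappa_a$ at $(u,1)$ if $p$ is true everywhere and $q$ only at $(v,1)$.
\end{rmk}

For the rest of the section, $\M$ is tame. Let $\Lambda=[\GL,\M]$ if $\LL=\GL$, and $\Lambda=[\Grz,\M]^+$ if $\LL=\Grz$. Let $(X,R,(S_a)_{a\in A})$ be the canonical frame of $\Lambda$. Its points are the maximal consistent sets, and $R$ is transitive.

\subsection{Maximal points}

If $\LL=\Grz$, call $x\in X$ \emph{maximal} if, for some formula $\delta$, it is the only point of $R[x]$ containing $\delta$. Let $R^\circ$ be $R$ with the loops at maximal points removed. If $\LL=\GL$, let $R^\circ=R$. The second item below is the usual Fine--Esakia principle.

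\begin{lem}\label{strict}
\begin{enumerate}
\item[]
\item If $x\,S_a\,y\,R^\circ z$, then $x\,R^\circ x'\,S_a\,z$ for some $x'$.
\item If $\delta\in x$, then there is $y\in\{x\}\cup R[x]$ such that $\delta\in y$ and no point of $R^\circ[y]$ contains $\delta\vee\D\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\GL$, (1) is (LC), and in (2) L\"ob's axiom provides $y$ containing $\delta\wedge\neg\D\delta$. So let $\LL=\Grz$.

(1) If $x$ is not maximal, then $R^\circ[x]=R[x]$ and (LC) applies. Suppose $x$ is the only point of $R[x]$ containing $\delta$. Substitute $\delta$ for $p$ in $\kappa_a$. The outer diamond can only be witnessed by $x$ itself, so for every formula $\gamma$,
\[
\da(\neg\gamma\wedge\D\gamma)\to\D(\neg\delta\wedge\da\gamma)\ \in\ x.\tag{$*$}
\]
Let $\beta\in z$. There is $z'\in R[y]$ with $z'\ne y$ and $\beta\in z'$. Indeed, if $z\ne y$ we take $z'=z$, and if $z=y$ we use that $y$ is then not maximal. Choose $\beta'\in z'\setminus y$ and put $\gamma=\beta\wedge\beta'$. Then $\neg\gamma\wedge\D\gamma\in y$, so $(*)$ gives $\D(\neg\delta\wedge\da\beta)\in x$.

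Since $z$ is closed under conjunction, compactness yields $x'\in R[x]$ containing $\neg\delta$ and all $\da\beta$ with $\beta\in z$. Thus $x'\ne x$ and $x'\,S_a\,z$.

(2) By compactness and Zorn's lemma, there is $y\in R[x]$ containing $\delta$ such that every point of $R[y]$ containing $\delta$ sees $y$. Suppose $y\,R\,z$, $z\ne y$, and $\D\delta\in z$. Then $z\,R\,y$. Choose $\gamma\in y\setminus z$ that implies $\delta$. Grzegorczyk's axiom gives $y'\in R[y]$ containing $\gamma\wedge\Box(\D\gamma\to\gamma)$. Then $y'\,R\,y\,R\,z$ and $\D\gamma\in z$, so $\gamma\in z$, a contradiction. Hence $y$ is the only point of $R[y]$ containing $\delta\vee\D\delta$. In particular $y$ is maximal, so $y\notin R^\circ[y]$.
\end{proof}

\subsection{Selecting paths}

Fix a $\Lambda$-consistent formula $\varphi$. Let $\Sigma$ be its set of subformulae, and let $d$ be its \emph{vertical depth}, the maximal nesting of vertical modalities in it. Choose $P$ for $d$ as in Definition~\ref{tame}.

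For $\sigma\in P$, put $P_\sigma=\{\tau\mid\sigma\tau\in P\}$. Take one variable $p_\psi$ for each $\psi\in\Sigma$. Let $\Phi_\sigma$ consist of the results of substituting each $\psi$ for $p_\psi$ in the $P_\sigma$-formulae over these variables. Then $\Phi_\sigma$ contains $\Sigma$ and is closed under the Boolean connectives. Write $x\equiv_\sigma y$ if $x\cap\Phi_\sigma=y\cap\Phi_\sigma$, and omit the subscript when $\sigma$ is empty.

\begin{lem}\label{zigzag}
If $\sigma a\in P$, $x\equiv_\sigma y$, and $x\,S_a\,x'$, then there is $y'$ with $y\,S_a\,y'$ and $x'\equiv_{\sigma a}y'$.
\end{lem}

\begin{proof}
If $\alpha\in x'\cap\Phi_{\sigma a}$, then $\da\alpha\in x\cap\Phi_\sigma\subseteq y$. By compactness, some $y'\in S_a[y]$ includes $x'\cap\Phi_{\sigma a}$. Since $\Phi_{\sigma a}$ is closed under negation, $x'\equiv_{\sigma a}y'$.
\end{proof}

By (T2), the relation $\equiv$ has finitely many classes, and each is defined by a formula. Let $h(x)$ be the number of classes that meet $\{x\}\cup R[x]$. Call $x$ \emph{terminal} if $h(z)<h(x)$ for all $z\in R^\circ[x]$.

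\begin{lem}\label{terminal}
For every $x$ there is a terminal $x^*$ with $x^*\equiv x$ and $h(x^*)\le h(x)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{strict}(2) to a formula defining the class of $x$, and let $x^*$ be the resulting point. Transitivity gives $h(x^*)\le h(x)$. If $z\in R^\circ[x^*]$, then $\{z\}\cup R[z]$ is included in $R[x^*]$ and misses the class of $x^*$. So $h(z)<h(x^*)$.
\end{proof}

A \emph{$P$-path} is a path $\xi$ of the form $x_0\,S_{a_1}\,x_1\cdots S_{a_k}\,x_k$ in $X$, where $k\ge0$ and the word $a_1\cdots a_k$ is in $P$. We write $e(\xi)=x_k$, and we identify paths of length $0$ with points. An \emph{$a$-extension} of $\xi$ is a $P$-path obtained by appending one $S_a$-step.

\begin{defn}
Let $\xi=(x_i)_{i\le k}$ and $\eta=(y_i)_{i\le k}$ be $P$-paths with the same word $a_1\cdots a_k$. We write $\xi\tl\eta$ if $x_0$ and $y_0$ are terminal, $h(y_0)<h(x_0)$, and there is a path $(z_i)_{i\le k}$ with this word such that
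\[
x_i\,R\,z_i\quad\text{and}\quad z_i\equiv_{a_1\cdots a_i}y_i\qquad\text{for all }i\le k.
\]
\end{defn}

\begin{lem}\label{paths}
Let $\xi$ and $\eta$ be $P$-paths with word $\sigma$, and let $\D\psi\in\Sigma$ in (3) and (4).
\begin{enumerate}
\item If $\xi',\eta'$ are $a$-extensions of $\xi,\eta$ and $\xi'\tl\eta'$, then $\xi\tl\eta$.
\item Let $\xi\tl\eta$. For each $a$-extension $\xi'$ of $\xi$ there is an $a$-extension $\eta'$ of $\eta$ with $\xi'\tl\eta'$. Likewise, for each $\eta'$ there is such a $\xi'$.
\item If $\xi\tl\eta$ and $\psi\vee\D\psi\in e(\eta)$, then $\D\psi\in e(\xi)$.
\item Suppose $\xi$ starts at a terminal point and $\D\psi\in e(\xi)$. If $\LL=\Grz$, suppose also that $\psi\notin e(\xi)$. Then there is $\zeta$ with $\xi\tl\zeta$ and $\psi\in e(\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the notation of the definition. Item (1) is immediate.

(2) Given $x_k\,S_a\,x'$, condition (CR) provides $z'$ with $x'\,R\,z'$ and $z_k\,S_a\,z'$. Lemma~\ref{zigzag} then provides $y'\in S_a[y_k]$ with $z'\equiv_{\sigma a}y'$. Conversely, given $y'$, first obtain $z'$ from Lemma~\ref{zigzag} and then $x'$ from (RC).

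(3) The points $y_k$ and $z_k$ agree on $\Sigma$, we have $x_k\,R\,z_k$, and $R$ is transitive.

(4) Choose $z_k\in R[x_k]$ containing $\psi$. If $\LL=\Grz$, then $z_k\ne x_k$. So $x_k\,R^\circ z_k$ in both cases. Applying Lemma~\ref{strict}(1) $k$ times, we obtain a path $(z_i)_{i\le k}$ with word $\sigma$ such that $x_i\,R^\circ z_i$ for all $i$. Put $y_0=z_0^*$. Then $h(y_0)\le h(z_0)<h(x_0)$, since $x_0$ is terminal. By Lemma~\ref{zigzag}, $y_0$ starts a path $\zeta=(y_i)_{i\le k}$ with $z_i\equiv_{a_1\cdots a_i}y_i$ for all $i$. This path is as required.
\end{proof}

\subsection{The product model}

By Lemma~\ref{terminal}, some terminal point $x^0$ contains $\varphi$. Fix an infinite cardinal $\lambda\ge|X|$. Let $W$ be the set of sequences
\[
w=\big(x^0,(x^1,i_1),\dots,(x^n,i_n)\big)\qquad\text{with }x^0\tl x^1\tl\dots\tl x^n\text{ and }i_1,\dots,i_n<\lambda,
\]
and put $x_w=x^n$. Ordered by extension, $W$ is a tree order with root $w_0=(x^0)$. Its chains have at most $h(x^0)$ points. We equip $W$ with the strict order if $\LL=\GL$ and with the reflexive order if $\LL=\Grz$. Then $W$ is an $\LL$-frame.

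\begin{defn}
For $\sigma\in P$, a \emph{$\sigma$-run} is a function $\rho$ that assigns to each $w\in W$ a path $\rho(w)$ with word $\sigma$ starting at $x_w$, so that:
\begin{enumerate}
\item[(R1)] $\rho(w)\tl\rho(w')$ for every child $w'$ of $w$;
\item[(R2)] whenever $\rho(w)\tl\eta$, there are $\lambda$ children $w'$ of $w$ with $\rho(w')=\eta$.
\end{enumerate}
A $\sigma a$-run $\rho'$ is an \emph{$a$-child} of $\rho$ if $\rho'(w)$ is an $a$-extension of $\rho(w)$ for every $w$.
\end{defn}

The function $\rho_0(w)=x_w$ is a run for the empty word. Let $U_0$ be the set of runs reachable from $\rho_0$ by passing to children, with $S_a$ the $a$-child relation. A child determines its parent, so $U_0$ is a tree, and all its words are in $P$. For each $w\in W$, the map $f_w(\rho)=e(\rho(w))$ is a homomorphism from $U_0$ to the vertical reduct of $X$.

\begin{lem}\label{extend}
Let $\rho\in U_0$ be a $\sigma$-run, $\sigma a\in P$, and $f_w(\rho)\,S_a\,y$. Then $\rho$ has an $a$-child $\rho'$ with $f_w(\rho')=y$.
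\end{lem}

\begin{proof}
Let $\rho'(w)$ be $\rho(w)$ extended by $y$. Using Lemma~\ref{paths}(2), define $\rho'$ successively on the ancestors of $w$, so that it extends $\rho$ and satisfies (R1) along this branch. We define the remaining values by recursion from the root.

Suppose $\rho'(v)$ is defined. For each $\eta$ with $\rho(v)\tl\eta$, let $K_\eta$ be the set of children $v'$ of $v$ with $\rho(v')=\eta$. These sets partition the children of $v$, and each has size $\lambda$. Let $N_\eta$ be the set of $a$-extensions $\eta'$ of $\eta$ with $\rho'(v)\tl\eta'$. It has size at most $\lambda$, and it is nonempty by Lemma~\ref{paths}(2). Define $\rho'$ on $K_\eta$ as a map to $N_\eta$ that takes every value $\lambda$ times. At most one child of $v$ has a value already, and we keep that value.

Then (R1) holds at $v$. So does (R2), since by Lemma~\ref{paths}(1) every $\eta'$ with $\rho'(v)\tl\eta'$ belongs to some $N_\eta$.
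\end{proof}

We enlarge $U_0$ to a tree $U$. For each $\sigma$-run $\rho\in U_0$, each $a$ with $\sigma a\notin P$, and each $y\in S_a[f_{w_0}(\rho)]$, attach to $\rho$ by an $S_a$-edge a new copy of the vertical unravelling of $X$ from $y$. Then $U|P=U_0$. By Lemma~\ref{extend}, $f_{w_0}$ extends to a p-morphism from $U$ to the vertical reduct of $X$. Hence $U^{\M}$ is an $\M$-frame by Lemma~\ref{closure}(2).

On $W\times U^{\M}$, make a variable $p$ true at $(w,\rho)$ iff $\rho\in U_0$ and $p\in f_w(\rho)$.

\begin{lem}[Truth Lemma]\label{truth}
Suppose $\rho$ is reachable from $\rho_0$ in $U^{\M}$ in $j\le d$ steps, and $\psi\in\Sigma$ has vertical depth at most $d-j$. Then $\rho\in U_0$, and for all $w\in W$,
\[
(w,\rho)\models\psi\iff\psi\in f_w(\rho).
\]
\end{lem}

\begin{proof}
We have $\rho\in U_0$ by (T1). We argue by induction on $\psi$; variables and Boolean connectives are immediate.

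Let $\psi=\da\chi$, so $j<d$. Suppose $\rho\,S_a\,\rho'$ in $U^{\M}$ and $(w,\rho')\models\chi$. By (T1), this edge belongs to $U_0^{\M}$. So $f_w(\rho)\,S_a\,f_w(\rho')$ by Lemma~\ref{closure}(1). The induction hypothesis gives $\chi\in f_w(\rho')$, whence $\psi\in f_w(\rho)$.

Conversely, let $\psi\in f_w(\rho)$, and choose $y\in S_a[f_w(\rho)]$ containing $\chi$. Let $\sigma$ be the word of $\rho$. If we add to $U$ a new $S_a$-successor of $\rho$, then in the closure of the larger tree it is reachable from the root in $j+1\le d$ steps. Hence $\sigma a\in P$ by (T1). Lemma~\ref{extend} gives an $a$-child $\rho'$ with $f_w(\rho')=y$, and $(w,\rho')\models\chi$ by the induction hypothesis.

Let $\psi=\D\chi$. Suppose $w$ sees $w'$ and $(w',\rho)\models\chi$, so that $\chi\in f_{w'}(\rho)$. If $w'=w$, then $\LL=\Grz$ and $\psi\in f_w(\rho)$ by reflexivity. Otherwise apply (R1) and Lemma~\ref{paths}(3) along the branch from $w'$ back to $w$ to get $\psi\in f_w(\rho)$.

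Conversely, let $\psi\in f_w(\rho)$. If $\LL=\Grz$ and $\chi\in f_w(\rho)$, then $w$ itself is a witness. Otherwise Lemma~\ref{paths}(4) and (R2) give a child $w'$ of $w$ with $\chi\in f_{w'}(\rho)$. By the induction hypothesis, $(w',\rho)\models\chi$.
\end{proof}

Since $\varphi\in x^0=f_{w_0}(\rho_0)$, we have proved the following.

\begin{thm}\label{depth}
If $\M$ is tame, then every $\Lambda$-consistent formula is satisfiable at the root of the product of a tree order of finite depth and an $\M$-frame. The order is strict if $\LL=\GL$ and reflexive if $\LL=\Grz$.
\end{thm}

\section{Non-axiomatizability in the wild case}\label{sec5}

In this section we show that products with wild logics are $\Pi^1_1$-hard. The use of ranks, of a diagonal, and of coloring to simulate strict orders comes from \cite{GKWZ05}, where $\Pi^1_1$-hardness is proved for certain products of transitive logics. The representation of a counter by two growing sets is adapted from \cite{HK15}. We give a full proof of the form we need.

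A \emph{machine} has finitely many states, one of them initial, and a finite set $\Delta$ of transitions. Each transition has a source state, a target state, and one operation: increment, decrement, or test for zero one of two counters, or do nothing. A decrement requires the counter to be positive, and a test requires it to be zero. A \emph{computation} is an infinite sequence $\tau_0,\tau_1,\dots$ of transitions that can be executed in turn from the initial state with both counters zero. It is \emph{recurring} if it visits the initial state infinitely often. The existence of a recurring computation is a $\Sigma^1_1$-hard problem \cite{AH94}.

We first work with two auxiliary modalities $\D_1,\D_2$ for the two coordinates of a product. For any box, $\Box^+\chi$ abbreviates $\chi\wedge\Box\chi$.

\begin{lem}\label{machine}
From a machine one can compute a formula $\theta$ such that:
\begin{enumerate}
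\item if the machine has a recurring computation, then $\theta$ is satisfiable at $(\omega,\omega)$ in $(\omega+1,>)\times(\omega+1,>)$;
\item if $\theta$ is satisfiable in a product of two transitive frames, the first of which has no infinite path, then the machine has a recurring computation.
\end{enumerate}
\end{lem}

\begin{proof}
For $i=1,2$, let $I_i,D_i,Z_i\subseteq\Delta$ be the sets of increments, decrements, and tests of counter $i$. Let $B$ be the set of transitions whose source is initial. We use variables $p$, $t_\tau$ for $\tau\in\Delta$, and $p_\Gamma$ for $\Gamma\in\{I_1,I_2,D_1,D_2,B\}$. Put
\[
t_\Gamma=\bigvee_{\tau\in\Gamma}t_\tau,\qquad \eq=\Box_2p\wedge\neg p,\qquad \nx=p\wedge\neg\D_1p.
\]
Let $\theta$ be the conjunction of all instances of the following. In ($\theta5$), the target of $\tau$ is required to differ from the source of $\tau'$.
\begin{align*}
&\Box_1^+\Box_2^+(p\leftrightarrow\D_1\Box_2p)\tag{$\theta1$}\\
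&\Box_1\D_2\eq\wedge\D_1\top\wedge\Box_2\neg\nx\tag{$\theta2$}\\
&\Box_1^+\Box_2^+\big(\text{exactly one }t_\tau\text{ holds}\big)\wedge\Box_1^+(t_\tau\to\Box_2t_\tau)\tag{$\theta3$}\\
&\Box_2\big(\D_1(\eq\wedge t_\tau)\to\Box_1(\eq\to t_\tau)\big)\tag{$\theta4$}\\
&\Box_1(\Box_1\bot\to t_B)\wedge\Box_1\Box_2\big(\nx\wedge t_{\tau'}\to\Box_1(\eq\to\neg t_\tau)\big)\tag{$\theta5$}\\
&\Box_1^+\Box_2^+\big(p_\Gamma\leftrightarrow\D_1(p_\Gamma\vee(t_\Gamma\wedge\Box_2p_\Gamma))\big)\tag{$\theta6$}\\
&\Box_1\big(t_{Z_i}\to\Box_2(p_{I_i}\to p_{D_i})\big)\wedge\Box_1\big(t_{D_i}\to\D_2(p_{I_i}\wedge\neg p_{D_i})\big)\tag{$\theta7$}\\
&\Box_1^+\big(\Box_2\neg\nx\to\Box_2(p\to p_B)\big)\tag{$\theta8$}
\end{align*}
The first conjunct of ($\theta5$) is included in any case.

We begin with (2). Let $\theta$ hold at $(w_0,v_0)$, and pass to the subframes generated by $w_0$ and $v_0$. In either factor, the \emph{rank} $r(x)$ is the least ordinal greater than the ranks of all successors of $x$. If $x$ starts an infinite path, we instead put $r(x)=\infty$, regarded as greater than every ordinal. For an ordinal $\alpha$, we have $r(x)\le\alpha$ iff all successors of $x$ have rank below $\alpha$. In the first factor all ranks are ordinals, and by transitivity every $\alpha<r(w)$ is the rank of a successor of $w$.

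By ($\theta1$) and induction on $r(w)$, the variable $p$ holds at $(w,v)$ iff $r(v)<r(w)$. Hence
\[
(w,v)\models\eq\iff r(v)=r(w),\qquad (w,v)\models\nx\iff r(v)+1=r(w).
\]
By ($\theta2$), every $\alpha<r(w_0)$ is the rank of a successor of $v_0$, and $r(w_0)$ is a nonzero limit ordinal. In particular, all finite ranks occur among the successors of both $w_0$ and $v_0$.

By ($\theta3$), each $w$ has a unique transition $\tau$ such that $t_\tau$ holds at all $(w,v)$. By ($\theta4$), points of the same finite rank $n$ have the same transition, which we call $\tau_n$. By ($\theta5$), $\tau_0\in B$ and the target of $\tau_n$ is the source of $\tau_{n+1}$.

For $n\le\omega$, let $\#_\Gamma(n)$ be the number of $j<n$ with $\tau_j\in\Gamma$. We claim that if $r(w)=n\le\omega$, then
\[
(w,v)\models p_\Gamma\iff r(v)<\#_\Gamma(n).
\]
Indeed, if the claim holds for a point $w'$ of rank $j<n$, then $p_\Gamma\vee(t_\Gamma\wedge\Box_2p_\Gamma)$ holds at $(w',v)$ iff $r(v)<\#_\Gamma(j+1)$. Since $\#_\Gamma(n)=\sup_{j<n}\#_\Gamma(j+1)$, the claim follows from ($\theta6$) by induction.

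Now ($\theta7$) says that $\#_{I_i}(n)\le\#_{D_i}(n)$ if $\tau_n\in Z_i$, and that $\#_{D_i}(n)<\#_{I_i}(n)$ if $\tau_n\in D_i$. So $(\tau_n)_{n<\omega}$ is a computation, in which counter $i$ has value $\#_{I_i}(n)-\#_{D_i}(n)$ before step $n$. Finally, some $w$ has rank $\omega$, and $(w,v_0)\models\Box_2\neg\nx$. By ($\theta8$), $\#_B(\omega)=\omega$, so the computation is recurring.

For (1), take a recurring computation $(\tau_n)_{n<\omega}$ and put $\tau_\omega=\tau_0$. At $(n,m)$, make $t_\tau$ true iff $\tau=\tau_n$, make $p$ true iff $m<n$, and make $p_\Gamma$ true iff $m<\#_\Gamma(n)$. Every point of $(\omega+1,>)$ is its own rank, so the calculations above verify ($\theta1$)--($\theta7$). The antecedent in ($\theta8$) holds at $(n,\omega)$ only for $n=0$ and $n=\omega$. In the first case $p$ is false throughout the column, and in the second $\#_B(\omega)=\omega$.
\end{proof}

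\begin{thm}\label{hard}
If $\M$ is a wild PTC-logic, then $\GL\times\M$ and $\Grz\times\M$ are $\Pi^1_1$-hard.
\end{thm}

\begin{proof}
Choose $m\ge1$ with $[a]p\to[a]^{m+1}p\in\M$. In every $\M$-frame the relation $Q=S^m$ is transitive. Write $\langle Q\rangle=\da^m$ and $[Q]=[a]^m$. Take new variables $b,c,g$. Let $\theta'$ be obtained from $\theta$ by reading
\[
\D_1\chi\ \text{ as }\ \D(\neg b\wedge\D(b\wedge\chi)),\qquad \D_2\chi\ \text{ as }\ \langle Q\rangle(c\wedge\langle Q\rangle(g\wedge\chi)),
\]
and adding the conjunct
\[
\Box^+[Q]^+\Big(\bigwedge_{\beta\in\{b,\neg b\}}(\beta\to[Q]\beta)\ \wedge\bigwedge_{\beta\in\{c,\neg c,g,\neg g\}}(\beta\to\Box\beta)\Big).
\]
We show that $\theta'$ is satisfiable in a product of an $\LL$-frame and an $\M$-frame iff the machine has a recurring computation.

Suppose $\theta'$ holds at $(w_0,u_0)$. On $(\{w_0\}\cup R[w_0])\times(\{u_0\}\cup Q[u_0])$, the value of $b$ depends only on the first coordinate, and those of $c$ and $g$ only on the second. Define
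\begin{align*}
w\prec_1w'&\iff w'\models b\text{ and }w\,R\,w''\,R\,w'\text{ for some }w''\models\neg b,\\
u\prec_2u'&\iff u'\models g\text{ and }u\,Q\,u''\,Q\,u'\text{ for some }u''\models c.
\end{align*}
Both relations are transitive, and $\theta$ holds at $(w_0,u_0)$ in the product of the resulting frames. An infinite $\prec_1$-path would give an infinite $R$-path along which $b$ alternates, which is impossible in an $\LL$-frame. So Lemma~\ref{machine}(2) applies.

For the converse, we first find a point $x$ with $x\,Q\,x$ in the canonical frame $F$ of $\M$. By Theorem~\ref{ptc}(2) and compactness, some point contains all $\da^n\top$, and every such point has a successor of the same kind. So there is a sequence $x_0\,Q\,x_1\,Q\cdots$. Fix a nonprincipal ultrafilter on $\omega$, and let $x$ be the set of formulae that belong to $x_n$ for almost all $n$ with respect to it. If $\chi\in x$, then $\langle Q\rangle\chi\in x_n$ for every $n$ by transitivity, so $\langle Q\rangle\chi\in x$. Thus $x\,Q\,x$.

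Let $V_0=\omega+1$ and $V_1=\{n+\frac12\mid n<\omega\}$, and order $V=V_0\cup V_1$ naturally. Let $W$ be $(V,>)$ if $\LL=\GL$ and $(V,\ge)$ if $\LL=\Grz$. This is an $\LL$-frame. Let $U=F\times V$, with
\[
(y,\alpha)\,S\,(y',\alpha')\iff y\,S\,y'\text{ and }\alpha\ge\alpha'.
\]
The projection $U\to F$ is a p-morphism, and $U$ inherits every condition $C(0,l)$ from $F$. By Theorem~\ref{ptc}(2), $U$ is an $\M$-frame.

In $W\times U$, make $b$ true where the first coordinate is in $V_0$. Make $g$ and $c$ true where the second coordinate is in $\{x\}\times V_0$ and $\{x\}\times V_1$, respectively. Then $\omega$ generates a copy of $(\omega+1,>)$ under $\prec_1$, and so does $(x,\omega)$ under $\prec_2$. If there is a recurring computation, Lemma~\ref{machine}(1) provides values of the remaining variables that make $\theta'$ true at $(\omega,(x,\omega))$.
\end{proof}

\section{Axiomatization and FMP}\label{sec6}

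We now combine the preceding sections, and then turn to finite product frames and to predicate logic.

\begin{thm}\label{main}
Let $\M$ be tame. Then:
\begin{enumerate}
\item $\GL\times\M$ is product matching;
\item $\Grz\times\M=[\Grz,\M]^+$.
\end{enumerate}
In particular, this holds for any fusion of finitely many logics, each of which is a non-wild PTC-logic or a locally tabular Horn axiomatizable logic.
\end{thm}

\begin{proof}
We always have $[\GL,\M]\subseteq\GL\times\M$, and Lemma~\ref{sound} gives the corresponding inclusion for $\Grz$. The reverse inclusions follow from Theorem~\ref{depth}, applied to the negation of a non-theorem. The last assertion follows from Proposition~\ref{fusion} and Theorem~\ref{ptc}(1).
\end{proof}

\begin{thm}\label{dichotomy}
For a PTC-logic $\M$ given by finitely many axioms, the following are equivalent:
\begin{enumerate}
\item $\M$ is not wild;
\item $\GL\times\M$ is product matching;
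\item $\Grz\times\M=[\Grz,\M]^+$;
\item at least one of $\GL\times\M$ and $\Grz\times\M$ is recursively enumerable.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{main}, (1) implies (2) and (3). Each of these implies (4), and (4) implies (1) by Theorem~\ref{hard}.
\end{proof}

\begin{cor}
The conclusions of Theorem~\ref{main} hold for
\[
\K,\ \mathbf{D},\ \mathbf{T},\ \mathbf{KB},\ \mathbf{DB},\ \mathbf{TB},\ \mathbf{K5},\ \mathbf{D5},\ \mathbf{K45},\ \mathbf{D45},\ \mathbf{KB5},\ \Sf
\]
and for their finite fusions. The products of $\GL$ and $\Grz$ with $\mathbf{K4}$, $\mathbf{D4}$, and $\mathbf{S4}$ are $\Pi^1_1$-hard.
\end{cor}

\begin{proof}
The first six logics contain no formula $[a]p\to[a]^lp$ with $l\ge2$. The frames of the next six satisfy $C(1,1)$, so these logics are locally tabular by Lemma~\ref{loctab}. The logics $\mathbf{K4}$, $\mathbf{D4}$, and $\mathbf{S4}$ are wild.
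\end{proof}

\begin{rmk}
Comparing Theorem~\ref{main}(2) with \cite[Thm.~5.5]{BK25} shows that $\kappa_a$ and the translated Casari formula are interderivable over $[\Grz,\Sf]$.
\end{rmk}

A product logic has the \emph{product fmp} if it is determined by the products of finite frames for its factors. Both $\K\times\K$ and $\K\times\Sf$ have this property (see \cite{GS00} and \cite[Ch.~6]{GKWZ03}).

\begin{thm}
If $\M$ is tame and $\K\times\M$ has the product fmp, then so do $\GL\times\M$ and $\Grz\times\M$. In particular, $\GL\times\K$, $\Grz\times\K$, $\GL\times\Sf$, and $\Grz\times\Sf$ have the product fmp.
\end{thm}

\begin{proof}
Let $\varphi$ be consistent with $\LL\times\M$. By Theorems~\ref{main} and \ref{depth}, it is satisfiable at the root of $W\times U$, where $U$ is an $\M$-frame and $W$ is a tree order whose chains have at most $n$ points. Let $\varphi'$ be obtained by reading $\D\chi$ as $\bigvee_{1\le i\le n}\D^i\chi$ if $\LL=\GL$, and as $\bigvee_{0\le i\le n}\D^i\chi$ if $\LL=\Grz$. Then $\varphi'\wedge\Box^n\bot$ holds at the root when the order of $W$ is replaced by the child relation.

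By assumption, this formula holds at a point $(w,u)$ of a product $W'\times U'$ of finite frames, with $U'$ an $\M$-frame. We may assume that $w$ generates $W'$, so that $W'$ has no path of length $n$. The transitive closure of $W'$ (the reflexive transitive closure if $\LL=\Grz$) is then a finite $\LL$-frame. Its product with $U'$ satisfies $\varphi$ at $(w,u)$.
\end{proof}

Finally, let $\mathbf{QGrzB}$ be the least predicate extension of $\Grz$ containing the Barcan formula. Its theorems are derivable from substitution instances of its axioms by modus ponens, generalization, and necessitation (see \cite[Ch.~2]{GSS09}). For a formula $\varphi$ in the language of $[\Grz,\Sf]$, let $\varphi^t$ result from replacing each variable $p$ by $\widehat p(x)$, where $\widehat p$ is a unary predicate letter, and the vertical diamond by $\exists x$. The logic $[\Grz,\Sf]$ is called $\mathbf{MGrzB}$ in \cite{BK25}. The next theorem answers the question raised at the end of that paper.

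\begin{thm}
For every $\varphi$, we have $\varphi\in[\Grz,\Sf]$ iff $\varphi^t\in\mathbf{QGrzB}$.
\end{thm}

\begin{proof}
The forward implication is a routine induction on derivations. Let $\varphi\notin[\Grz,\Sf]$. By \cite[Thm.~5.1]{BK25}, this logic has the fmp. So $\varphi$ is refuted in a finite model $(Y,R,E)$, where $R$ is a partial order, $E$ is an equivalence relation, and (LC) and (RC) hold.

We define a predicate model with constant domain $\omega$. Its worlds are the functions $f\colon\omega\to Y$ whose range is an $E$-class and which take each of their values infinitely often. Put $f\le g$ iff $f(i)\,R\,g(i)$ for all $i$. Make $\widehat p(i)$ true at $f$ iff $f(i)\models p$, and make all other atomic formulae false.

Suppose $f(i)\,R\,y$. By (LC), each value of $f$ sees a point of $E[y]$. By (RC), each point of $E[y]$ is seen by a value of $f$. For each value $z$ of $f$, split $f^{-1}(z)$ into infinite parts indexed by $R[z]\cap E[y]$, placing $i$ in a part indexed by $y$. Sending each number to the index of its part defines a world $g\ge f$ with $g(i)=y$. Induction on $\psi$ now gives
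\[
f\models\psi^t(i)\iff f(i)\models\psi.
\]
So the model refutes $\varphi^t$.

The model is partially ordered and has a constant domain. Hence all instances of the classical axioms, of the axioms of $\mathbf{S4}$, and of the Barcan formula are true in it. It remains to check $\beta\to\D(\beta\wedge\Box(\D\beta\to\beta))$ for an arbitrary predicate sentence $\beta$ with parameters among $i_1,\dots,i_n$, where $n\ge1$.

Put $\bar f=(f(i_1),\dots,f(i_n))$. If $\bar f=\bar g$, then $f$ and $g$ have the same range. So $g=f\circ\pi^{-1}$ for some permutation $\pi$ of $\omega$ fixing $i_1,\dots,i_n$. Composing worlds with $\pi^{-1}$ and applying $\pi$ to individuals is an automorphism of the model. Hence the truth of $\beta$ at $f$ depends only on $\bar f$.

Let $f\models\beta$. Among the worlds $g\ge f$ satisfying $\beta$, choose one for which $\bar g$ is maximal in the finite poset $Y^n$. If $g\le g_1\le g_2$ and $g_2\models\beta$, then $\bar g=\bar g_1=\bar g_2$, so $g_1\models\beta$. Thus $g\models\beta\wedge\Box(\D\beta\to\beta)$.

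All theorems of $\mathbf{QGrzB}$ are therefore true in the model, and so $\varphi^t\notin\mathbf{QGrzB}$.
\end{proof}

\begin{rmk}
Theorem~\ref{main} applies to polymodal logics and to Horn axioms that are not pseudo-transitive, whereas its converse in Theorem~\ref{dichotomy} is proved only for unimodal PTC-logics. We do not know whether there is a finitely axiomatized Horn logic $\M$ for which $\GL\times\M$ is recursively enumerable but not product matching.
\end{rmk}

\end{document}
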